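\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\Z{{\mathbf{Z}}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}

\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title{A short proof of Freiman's theorem for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Tao states that a set of small doubling in a solvable group of bounded derived length is controlled by a coset nilprogression. We deduce this theorem, in full and with effective constants, from its abelian case by a short pigeonhole argument. The point is that commutation with the elements of a large part of an approximate group contracts a suitable coset progression, and that a contraction of a proper coset progression has a strictly triangular matrix. Beyond the abelian case, the proof uses no regularity lemma, almost-periodicity, Fourier analysis or Lie theory.
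\end{abstract}

\maketitle

\section{Introduction}

Let $V=(V,+)$ be an abelian group. For $E\subset V$ and an integer $k\geq 1$, write $kE$ for the $k$-fold sumset $E+\dots+E$. A \emph{coset progression} of \emph{rank} $r\geq 0$ in $V$ is a set
\begin{equation}\label{q-def}
Q=\{h+n_1v_1+\dots+n_rv_r : h\in H,\ n_j\in\Z,\ |n_j|\leq N_j\},
\end{equation}
where $H$ is a finite subgroup of $V$, the $v_j$ lie in $V$, and the \emph{lengths} $N_j$ are positive integers. We regard these data as part of $Q$. Thus $kQ$ is the coset progression with lengths $kN_j$. We call $Q$ \emph{proper} if the sums in \eqref{q-def} are distinct, and \emph{$2$-proper} if $2Q$ is proper.

Freiman \cite{frei} described the sets of integers with small sumset, and Green and Ruzsa extended his description to all abelian groups. We use their result in the following form, which is also recorded as \cite[Theorem 1.15]{john}.

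\begin{theorem}[Green--Ruzsa {\cite[Section 5]{gr}}]\label{gr-thm}
If $E$ is a finite non-empty subset of an abelian group and $|2E|\leq K|E|$, then there is a coset progression $Q\subset 2E-2E$ of rank $O_K(1)$ with $|Q|\gg_K|E|$.
\end{theorem}

A progression can be made proper by a bounded enlargement.\footnote{The lengths in \cite{john} may be real. Rounding them down, and deleting those that become zero, leaves the set unchanged and preserves $2$-properness.}

\begin{theorem}[Tao--Vu {\cite[Corollary 1.18]{john}}]\label{tv-thm}
For each coset progression $Q'$ of rank $d$ there are a $2$-proper coset progression $Q$ of rank at most $d$ and a positive integer $C=O_d(1)$ such that $Q'\subset Q\subset CQ'$.
\end{theorem}

We turn to a general group $G=(G,\cdot)$. For finite non-empty $A\subset G$, let $A^k$ be the $k$-fold product set and put $A^{\pm k}:=(A\cup\{1\}\cup A^{-1})^k$. The \emph{doubling constant} of $A$ is $|A^2|/|A|$. The next three definitions come from \cite{tao}.

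\begin{definition}[Control]
A finite set $B\subset G$ \emph{$K$-controls} $A$ if $|B|\leq K|A|$ and $A\subset XB\cap BX$ for some $X\subset G$ with $|X|\leq K$.
\end{definition}

\begin{definition}[Solvable groups]
Put $G^{(0)}:=G$ and $G^{(i+1)}:=[G^{(i)},G^{(i)}]$. We say that $G$ is \emph{solvable of derived length at most $l$} if $G^{(l)}$ is trivial, so that $l=1$ is the abelian case. Such a group is \emph{totally torsion-free} if all the quotients $G/G^{(i)}$ are torsion-free.
\end{definition}

\begin{definition}[Coset nilprogression]
Let $l,r_1,\dots,r_l\geq 0$ be integers. For $1\leq i\leq l$, let $H_{i,0}$ be a finite abelian group, and let $H_{i,1},\dots,H_{i,r_i}$ be intervals of integers of the form $\{-N,\dots,N\}$. Given maps $\phi_{i,j}:H_{i,j}\to G$, write
\[
P_{i,j}:=\phi_{i,0}(H_{i,0})\cdots\phi_{i,j}(H_{i,j}),\qquad
P_i:=P_{i,r_i},\qquad P_{>i}:=P_l\cdots P_{i+1},
\]
with $P_{i,-1}:=P_{i,0}$ and with empty products equal to $\{1\}$. Suppose that, whenever the terms are defined,
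\begin{align}
\phi_{i,j}(0)&=1,\tag{N1}\label{n1}\\
\phi_{i,j}(n)\phi_{i,j}(n')&\in P_{>i}\,\phi_{i,j}(n+n'),\tag{N2}\label{n2}\\
{[\phi_{i,j}(n),\phi_{i,j'}(n')]}&\in P_{>i},\tag{N3}\label{n3}\\
{[\phi_{i',j'}(n'),\phi_{i,j}(n)]}&\in P_{>i}\,P_{i,j-1}\qquad\text{if } i'<i.\tag{N4}\label{n4}
\end{align}
Then $P:=P_l\cdots P_1$ is a \emph{coset nilprogression} of \emph{derived length} $l$, with \emph{ranks} $r_1,\dots,r_l$ and \emph{volume} $\prod_{i,j}|H_{i,j}|$. It is a \emph{nilprogression} if every $H_{i,0}$ is trivial.
\end{definition}

Our purpose is to give a short proof of the main theorem of \cite{tao}.

\begin{theorem}[Tao]\label{main}
Let $G$ be solvable of derived length at most $l$, and let $A\subset G$ be a finite non-empty set of doubling constant at most $K$. Then $A$ is $O_{K,l}(1)$-controlled by a coset nilprogression $P\subset A^{\pm O_{K,l}(1)}$ of derived length $l$, ranks $O_{K,l}(1)$ and volume $\sim_{K,l}|A|$. When $G$ is totally torsion-free, $P$ may be chosen to be a nilprogression.
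\end{theorem}

The idea is as follows. One may assume that $A$ is an approximate group, and the problem is to understand how $A$ acts by conjugation on the abelian normal subgroup $V=G^{(l-1)}$. Enclose $A^{10}\cap V$ in a $2$-proper coset progression $Q$, with $2Q$ inside some much higher power $A^M$. However large $M$ is, the pigeonhole principle gives a large set of elements $g\in A^2$ whose commutators with all of $A^M$ lie in $A^{10}$. For such $g$, the endomorphism $v\mapsto[g,v]$ of $V$ sends $2Q$ into $Q$. If the lengths of $Q$ are listed in decreasing order, the entries of its matrix on and below the diagonal are integers of absolute value at most $1/2$, so they vanish. Hence $g$ acts unipotently on $Q$ modulo $H$, which is what \eqref{n4} asks for.

\begin{remark}
Theorems \ref{gr-thm} and \ref{tv-thm}, together with Ruzsa's triangle inequality, are the only results that we quote. Both theorems concern abelian groups, and the proof in \cite{tao} also rests on \cite{gr} and \cite{john}. Their constants are effective, and therefore so are ours.
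\end{remark}

\subsection{Relation to earlier work}

The outline of our induction is Tao's: find a unipotent action on a coset progression in $V$, lift a coset nilprogression from $G/V$, and stretch the lengths of the last layer by geometrically varying factors. He also identified the need for a doubling bound in $G/V$ that is independent of the auxiliary parameters. To obtain the unipotent action, he derives a Balog--Szemer\'edi type lemma from the regularity lemma, builds a nearly invariant subset of $V$, proves a S\'ark\"ozy type theorem by Fourier analysis, and then treats the finite subgroup and the generators in turn \cite[Sections 5--7, Appendices B and C]{tao}. As noted there, the lemmas of Sanders \cite{sanders} and of Croot and Sisask \cite{cs} can take the place of the first of these steps. Here Lemmas \ref{comm} and \ref{contract} take the place of all of them. We also obtain control directly from the induction, and so do not need the multiplication and covering laws for coset nilprogressions in \cite[Section 3]{tao}.

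Breuillard, Green and Tao \cite{bgt}, building on work of Hrushovski \cite{hru}, later proved a structure theorem in arbitrary groups, with a different notion of coset nilprogression. Their proof uses ultraproducts and the methods of Hilbert's fifth problem. Quantitative forms of that theorem are the subject of the recent preprint \cite{quant} (of which we have seen only excerpts) and of an announcement by Jing and Tran \cite{jt}. These results go far beyond Theorem \ref{main}, and we do not compete with them in generality or in bounds. More elementary arguments are known for solvable complex linear groups \cite{bg2}, nilpotent groups \cite{toi1} and residually nilpotent groups \cite{toi2}, but these classes do not include all solvable groups of a given derived length.

Our two lemmas have antecedents. Pigeonholing conjugates is a standard way to find large centralisers; see \cite{helf}, \cite{bg3} and \cite[Section 4]{tao}. That a commutator which is too short must vanish is the idea of the Bieberbach--Frobenius proof of Jordan's theorem, and it is applied to approximate groups in \cite{bg3} and \cite{bgt}. Properness is used to bound matrix entries by $O_K(N_i/N_j)$ in \cite[Corollary 6.3]{tao}. The step that appears to be new is to choose $Q$ first and then apply Lemma \ref{comm} at a scale containing $2Q$. This reduces the bound to $N_i/(2N_j)$, and it deals with the finite subgroup and all the generators at once.

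\subsection{Notation}

We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ if $|X|\leq CY$ for a constant $C$, and $X\sim Y$ if $X\ll Y\ll X$. Subscripts list the parameters on which $C$ may depend. Commutators are $[g,h]:=ghg^{-1}h^{-1}$.

A finite set $A\subset G$ is \emph{centred} if $1\in A=A^{-1}$. It is a \emph{$K$-approximate group} if in addition $A^2\subset XA$ for some $X$ with $|X|\leq K$. In that case $A^n\subset X^{n-1}A$. Taking inverses as well, we see that
\begin{equation}\label{cover}
A^n \text{ is covered by at most } K^{n-1} \text{ translates of } A, \text{ on either side.}
\end{equation}

\section{Reduction to a key proposition}\label{key-sec}

Let $V$ be an abelian normal subgroup of $G$, which we write additively when convenient. For $g\in G$, the map $\Delta_g:v\mapsto[g,v]$ is an endomorphism of $V$, and it depends only on the image of $g$ in $G/V$. Since $1+\Delta_g$ is conjugation by $g$,
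\begin{equation}\label{delta}
1+\Delta_{gh}=(1+\Delta_g)(1+\Delta_h).
\end{equation}
For $Q$ as in \eqref{q-def} and $0\leq j\leq r$, let $Q_j$ be the set of those sums in \eqref{q-def} with $n_{j+1}=\dots=n_r=0$. We also put $Q_{-1}:=Q_0=H$.

\begin{proposition}[Unipotent action]\label{key}
Let $A$ be a $K$-approximate group in a group $G$, let $V$ be an abelian normal subgroup of $G$, and let $c\geq 10$ be an integer. Then there are a proper coset progression $Q\subset V$ of rank $r=O_{K,c}(1)$ and a centred set $S\subset A^2$ such that
\begin{itemize}
\item[(i)] $A^c\cap V\subset Q\subset A^{O_{K,c}(1)}$;
\item[(ii)] $A\subset ZS$ for some set $Z$ with $|Z|=O_{K,c}(1)$;
\item[(iii)] $\Delta_g(Q_j)\subset Q_{j-1}$ for all $g\in S$ and $0\leq j\leq r$.
\end{itemize}
\end{proposition}

We postpone the proof to Section \ref{end-sec}, and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
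We use induction on $l$. When $l=0$ we take $P=\{1\}$, so let $l\geq 1$. By Lemma \ref{small}, $A$ is $O_K(1)$-controlled by an $O_K(1)$-approximate group inside $A^{\pm 4}$, whose size is then $\sim_K|A|$. It suffices to prove the theorem for that set. Changing notation, we assume that $A$ is a $K$-approximate group. Implied constants may depend on $K$ and $l$.

Let $V:=G^{(l-1)}$, and let $\pi:G\to G/V$ be the quotient map. The induction hypothesis gives a positive integer $m=m(K,l)$ with the following property. Every $B\subset G/V$ of doubling constant at most $2K^3$ is $m$-controlled by a coset nilprogression of derived length $l-1$ which lies in $B^{\pm m}$, is built from at most $m$ maps, and has volume at most $m|B|$. Put $k:=2m^2$, and apply Proposition \ref{key} with $c:=5k$. This gives $S$, $Z$ and a progression $Q$, which we write as in \eqref{q-def}.

\smallskip
\emph{Step 1: a set of doubling at most $2K^3$ in the quotient.}
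The set $\bar A:=\pi(A)$ is a $K$-approximate group. For $t\geq 1$ consider the centred set
\[
B_t:=\bar A^2\cap\pi(S)^t.
\]
It contains $\pi(S)$, so $|\bar A|/|Z|\leq|B_t|\leq K|\bar A|$. Running through $t=1,4,16,\dots$, we therefore find $t=O(1)$ with $|B_{4t}|\leq 2|B_t|$. Fix this $t$ and put $B:=B_t$.

By \eqref{cover}, $B^2\subset\bar A^4$ is covered by at most $K^3$ translates $x\bar A$. If $z\in B^2\cap x\bar A$, then $z^{-1}(B^2\cap x\bar A)\subset B_{4t}$. Hence
\[
|B^2|\leq K^3|B_{4t}|\leq 2K^3|B|.
\]
Let $\bar P$ be the coset nilprogression provided for $B$ by the choice of $m$, with maps $\bar\phi_{i,j}:H_{i,j}\to G/V$ for $i<l$. By \eqref{n1}, these maps take their values in
\begin{equation}\label{values}
\bar P\subset B^m\subset\pi(A^{2m})\cap\pi(S^{tm}).
\end{equation}

\smallskip
\emph{Step 2: construction of $P$.}
Lift each $\bar\phi_{i,j}$ to a map $\phi_{i,j}:H_{i,j}\to A^{2m}$ with $\phi_{i,j}(0)=1$. This defines the layers $P_1,\dots,P_{l-1}$. Their product $W:=P_{l-1}\cdots P_1$ satisfies $W\subset A^k$ and $\pi(W)=\bar P$.

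For the last layer put $D:=2^{tm}$ and $r_l:=r$. Let $\phi_{l,0}$ be the inclusion of $H_{l,0}:=H$, and for $1\leq j\leq r$ let
\[
H_{l,j}:=\{n\in\Z:|n|\leq D^{r-j}N_j\},\qquad \phi_{l,j}(n):=nv_j.
\]
Then $Q\subset P_l\subset D^rQ$. The set $P:=P_lW$ lies in $A^{O(1)}$, and all the ranks are $O(1)$. We shall use the following observation twice:
\begin{equation}\label{absorb}
\text{if } g\in A^{4k},\ R\subset W \text{ and } \pi(g)\in\pi(R), \text{ then } g\in P_lR.
\end{equation}
Indeed, if $w\in R$ and $\pi(w)=\pi(g)$, then $gw^{-1}\in A^{5k}\cap V\subset Q\subset P_l$.

\smallskip
\emph{Step 3: the axioms.}
Axiom \eqref{n1} holds by construction. Consider an instance of \eqref{n2}, \eqref{n3} or \eqref{n4} with $i<l$. It has the form $g\in P_lR$, where $g\in A^{8m}\subset A^{4k}$ and $R\subset W$. The same axiom for $\bar P$ says that $\pi(g)\in\pi(R)$, so \eqref{absorb} applies.

For $i=l$, axioms \eqref{n2} and \eqref{n3} hold because the maps $\phi_{l,j}$ are additive and $V$ is abelian. To check \eqref{n4}, let $g$ be a value of $\phi_{i',j'}$ with $i'<l$. By \eqref{values} and \eqref{delta},
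\[
\Delta_g=(1+\Delta_{s_1})\cdots(1+\Delta_{s_{tm}})-1
\]
for some $s_1,\dots,s_{tm}\in S$. Expanding gives $D-1$ non-empty products of maps $\Delta_s$ with $s\in S$. Each of them sends $Q_j$ into $Q_{j-1}$, by Proposition \ref{key}(iii). So $\Delta_g(Q_j)\subset DQ_{j-1}$, and for $0\leq j\leq r$ we obtain
\[
\Delta_g\bigl(\phi_{l,j}(H_{l,j})\bigr)\subset\Delta_g(D^{r-j}Q_j)\subset D^{r-j+1}Q_{j-1}\subset P_{l,j-1}.
\]
This is \eqref{n4}. Thus $P$ is a coset nilprogression of derived length $l$.

\smallskip
\emph{Step 4: control and volume.}
We have $\bar A\subset\pi(Z)B$, and on inverting, $\bar A\subset B\pi(Z)^{-1}$. As $\bar P$ $m$-controls $B$, the set $\bar A$ is covered by $O(1)$ left translates of $\bar P$, and also by $O(1)$ right translates. A left translate that meets $\bar A$ has the form $\pi(x)\bar P$ with $x\in AW^{-1}\subset A^{k+1}$. If $a\in A$ and $\pi(a)\in\pi(x)\bar P$, then \eqref{absorb} with $g=x^{-1}a$ and $R=W$ gives $a\in xP$. The same argument with $g=ax^{-1}$ deals with right translates. Hence $A\subset XP\cap PX$ for some $X$ with $|X|=O(1)$.

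In particular $|P|\gg|A|$. The volume of $P$ is at least $|P|$. Since $Q$ is proper, the volume is at most
\[
m|B|\cdot D^{r^2}|Q|\ll|\bar A|\,|Q|\leq|AQ|\ll|A|.
\]
Here the middle inequality holds because $Q\subset V$, and the last because $AQ\subset A^{O(1)}$. So $P$ has size and volume $\sim|A|$, and it $O(1)$-controls $A$.

\smallskip
Finally, suppose that $G$ is totally torsion-free. Then so is $G/V$, and we may take $\bar P$ to be a nilprogression. Also $G=G/G^{(l)}$ is torsion-free, so $H$ is trivial. Thus $P$ is a nilprogression.
\end{proof}

\begin{remark}
The size of $S$ depends on $c$, which depends on $m$. It would therefore be circular to apply the induction hypothesis to $\pi(S)$ itself. Step 1 avoids this, because the bound $2K^3$ does not involve $c$. The exponent $t$ does involve $c$, but this only affects the factor $D$, which is chosen last.
\end{remark}

\section{Obtaining small commutators}

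The next lemma holds in any group. What matters is that the exponent $10$ does not depend on $M$.

\begin{lemma}[Small commutators]\label{comm}
Let $A$ be a $K$-approximate group and let $M\geq 1$ be an integer. Then there are a centred set $S\subset A^2$ and a set $Z$ with $|Z|=O_{K,M}(1)$ such that $A\subset ZS$ and
\[
[g,x]\in A^{10}\qquad\text{for all } g\in S \text{ and } x\in A^M.
\]
\end{lemma}

\begin{proof}
By \eqref{cover} we have $A^M\subset AY$ with $|Y|\leq K^{M-1}$. After discarding the translates that miss $A^M$, we have $Y\subset A^{M+1}$. Fix also a covering of $A^{M+3}$ by at most $K^{M+2}$ right translates of $A$. Colour each $a\in A$ by recording, for every $y\in Y$, one translate in this covering that contains $aya^{-1}$. There are at most $K^{(M+2)|Y|}$ colours. Let
\[
S:=\{b^{-1}a : a,b\in A \text{ have the same colour}\},
\]
and let $Z$ consist of one element from each colour class. Then $S$ is a centred subset of $A^2$, and $A\subset ZS$.

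Let $g=b^{-1}a$, where $a$ and $b$ have the same colour, and let $y\in Y$. The elements $aya^{-1}$ and $byb^{-1}$ lie in one right translate of $A$, so
\[
[g,y]=b^{-1}\cdot(aya^{-1})(byb^{-1})^{-1}\cdot b\in A\cdot A^2\cdot A=A^4.
\]
Every $x\in A^M$ can be written as $ey$ with $e\in A$ and $y\in Y$, and then
\[
[g,x]=geg^{-1}\cdot[g,y]\cdot e^{-1}\in A^5\cdot A^4\cdot A=A^{10}. \qedhere
\]
\end{proof}

\section{Conclusion of the proof}\label{end-sec}

\begin{lemma}[Contractions are strictly triangular]\label{contract}
Let $Q$ be a $2$-proper coset progression in an abelian group $V$, with lengths $N_1\geq\dots\geq N_r$. If $T$ is an endomorphism of $V$ with $T(2Q)\subset Q$, then $T(Q_j)\subset Q_{j-1}$ for $0\leq j\leq r$.
\end{lemma}

\begin{proof}
For $w\in 2Q$ and $1\leq i\leq r$, let $f_i(w)$ be the coefficient of $v_i$ in the representation \eqref{q-def} of $Tw$. Thus $f_i(w)$ is an integer with $|f_i(w)|\leq N_i$. Because $2Q$ is proper,
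\[
f_i(w+w')=f_i(w)+f_i(w')\qquad\text{whenever } w,\,w',\,w+w'\in 2Q.
\]
So $f_i$ vanishes on the finite group $H$. Adding or subtracting one generator at a time, we get
\[
f_i(h+n_1v_1+\dots+n_rv_r)=n_1f_i(v_1)+\dots+n_rf_i(v_r)
\]
for $h\in H$ and $|n_j|\leq 2N_j$. In particular $2N_j|f_i(v_j)|\leq N_i$. If $j\leq i$ then $N_i\leq N_j$, and so the integer $f_i(v_j)$ is zero. It follows that $f_i$ vanishes on $Q_j$ whenever $i\geq j$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Implied constants may depend on $K$ and $c$. Put $E:=A^c\cap V$. Any set of the form $xA\cap V$ lies in a translate of $A^2\cap V\subset E$, so \eqref{cover} gives
\[
|2E|\leq|5E|\leq|A^{5c}\cap V|\leq K^{5c-1}|E|.
\]
By Theorem \ref{gr-thm}, $4E$ contains a coset progression $Q''$ of rank $O(1)$ with $|Q''|\gg|E|$. Then $|E+Q''|\ll|Q''|$, and Lemma \ref{ruzsa} gives $E\subset X+2Q''$ with $X\subset E$ and $|X|=O(1)$. Adjoin the elements of $X$ to $2Q''$ as generators of length one, and apply Theorem \ref{tv-thm}. We obtain a $2$-proper coset progression $Q$ of rank $O(1)$ with $E\subset Q\subset CE$ for some $C=O(1)$. This proves (i). We list the lengths of $Q$ in decreasing order.

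Now choose $M=O(1)$ with $2Q\subset A^M$, and take $S$ and $Z$ from Lemma \ref{comm}, so that (ii) holds. For $g\in S$ we have
\[
\Delta_g(2Q)\subset A^{10}\cap V\subset E\subset Q,
\]
and Lemma \ref{contract} gives (iii).
\end{proof}

\appendix

\section{Standard facts about product sets}

For completeness we include the passage from small doubling to approximate groups. Nothing here is new: the first lemma is Ruzsa's, and the second, with its proof, is adapted from \cite[Section 4]{tao-prod}.

\begin{lemma}[Covering lemma]\label{ruzsa}
If $U$ and $F$ are finite non-empty subsets of a group, then $U\subset XFF^{-1}$ for some $X\subset U$ with $|X|\leq|UF|/|F|$.
\end{lemma}

\begin{proof}
Take $X\subset U$ maximal such that the sets $xF$, $x\in X$, are disjoint. They lie in $UF$, and every $uF$ with $u\in U$ meets one of them.
\end{proof}

\begin{lemma}[Passing to an approximate group]\label{small}
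A set $A$ of doubling constant at most $K$ is $O_K(1)$-controlled by an $O_K(1)$-approximate group contained in $A^{\pm 4}$.
\end{lemma}

\begin{proof}
Ruzsa's triangle inequality states that $|U_2|\,|U_1U_3^{-1}|\leq|U_1U_2^{-1}|\,|U_2U_3^{-1}|$ for finite subsets of any group (see \cite[Section 3]{tao-prod}). It shows that $AA^{-1}$ and $A^{-1}A$ have size at most $K^2|A|$.

Let $F$ be the set of elements that have at least $|A|/(2K^2)$ representations as $a^{-1}b$ with $a,b\in A$. This is a centred subset of $A^{-1}A$. Elements outside $F$ account for at most $|A|^2/2$ pairs $(a,b)$, and no element has more than $|A|$ representations. Hence $|F|\geq|A|/2$.

For each $z\in AF^5A$, fix an expression $z=af_1\cdots f_5a'$ with $a,a'\in A$ and $f_i\in F$. Each choice of representations $f_i=a_i^{-1}b_i$ gives a tuple
\[
(aa_1^{-1},\ b_1a_2^{-1},\ \dots,\ b_4a_5^{-1},\ b_5a'),
\]
with five entries in $AA^{-1}$ and the last in $A^2$. The tuple determines $z$, which is the product of its entries, and then determines $a_1,b_1,\dots,a_5,b_5$ in turn. Therefore
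\[
|AF^5A|\left(\frac{|A|}{2K^2}\right)^5\leq(K^2|A|)^5\cdot K|A|,
\]
and so $|AF^5A|\ll_K|A|$.

It follows that $F^5$, $AF$ and $A^{-1}F=(FA)^{-1}$ all have size $O_K(|F|)$. By Lemma \ref{ruzsa}, each of $F^4$, $A$ and $A^{-1}$ is covered by $O_K(1)$ left translates of $F^2$. Also $|F^2|\ll_K|A|$. Thus $F^2\subset A^{\pm4}$ is an $O_K(1)$-approximate group which $O_K(1)$-controls $A$.
\end{proof}

\end{document}
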